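# Equistable graphs: hard separations, perfect graphs, and substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanič and Trotignon proved that general partition graphs, strongly equistable graphs and equistable graphs form three distinct classes. We prove that it is NP-hard to tell any two of these classes apart, even for graphs of stability number at most 4. For stability number at most 3, equistability and strong equistability can be tested in polynomial time. We also settle the two remaining problems from their paper. Orlin's conjecture is true for perfect graphs, and the conjecture of Mahadev, Peled and Sun that strongly equistable graphs are closed under substitution is false.

## 1. Introduction

Graphs are finite, simple and nonempty, and $\alpha(G)$ is the stability number. We write $w(T)=\sum_{v\in T}w(v)$, and $\chi_T$ is the indicator vector of $T$.

A *weighting* of $G$ is a vector $w\in\mathbb R^{V(G)}$ with $w(S)=1$ for every maximal stable set $S$. It is *positive* if all its entries are positive. A clique is *strong* if it meets every maximal stable set. The graph $G$ is

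- *equistable* [14] if it has a positive weighting under which only the maximal stable sets have weight 1;
- *strongly equistable* [9] if, for every $\gamma\le 1$ and every nonempty $T\subseteq V(G)$ that is not a maximal stable set, some positive weighting has $w(T)\ne\gamma$;
- a *general partition graph* if every edge lies in a strong clique (by [10], this is equivalent to the original definition);
- a *triangle graph* if, for every maximal stable set $S$, any two adjacent vertices outside $S$ have a common neighbour in $S$.

It is known [9, 11] that
$$
\text{general partition}\subseteq\text{strongly equistable}\subseteq\text{equistable}\subseteq\text{triangle}. \tag{1}
$$

### Previous results

**Separations.** The main result of Milanič and Trotignon [13] is that the first two inclusions in (1) are strict, and that an equistable graph need not have a strong clique. This disproved conjectures of Orlin (every equistable graph is a general partition graph), of Mahadev, Peled and Sun, and of Miklavič and Milanič. The third inclusion is also strict [1, 11].

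**Perfect graphs.** Equistable perfect graphs are strongly equistable [9]. Orlin's conjecture holds for chordal graphs [15], distance-hereditary graphs [6] and line graphs [7]. Boros, Chiarelli and Milanič [1] proved it for complements of line graphs of bipartite graphs, answering Problem 1 of [13]. Problem 2 of [13] asks whether it holds for all perfect graphs.

**Substitution.** Mahadev, Peled and Sun [9] proved that strongly equistable graphs are closed under join, and conjectured that they are closed under substitution. This is listed as open in [13]. The larger class of equistable graphs is not closed under join [1].

**Complexity.** It is coNP-complete to check whether a given weight function certifies equistability [12]. Equistability with integer weights at most $k$ is fixed-parameter tractable [5]. The recognition of equistable graphs and of general partition graphs is listed as open in [5] and [4], respectively.

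Recently Tao, Yang and Zang [17] proved that it is coNP-complete to decide whether all maximal cliques of a graph are strong. They do not state this, but their reduction also gives coNP-hardness for each class in (1). Indeed, an unsatisfiable formula yields a general partition graph, while a satisfiable formula with two clauses sharing no literal yields a non-triangle graph. We therefore do not claim unrestricted coNP-hardness as new. Those instances have unbounded stability number and lie in all four classes or in none, so they say nothing about the gaps in (1).

### New results

**Theorem 1.** From a graph $H$ one can construct in polynomial time graphs $G_1,G_2,G_3$, each of stability number at most 4, with the following properties.

| | $H$ is 3-colourable | $H$ is not 3-colourable |
|---|---|---|
| $G_1$ | general partition | strongly equistable, with no strong clique |
| $G_2$ | equistable, not strongly equistable | strongly equistable |
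| $G_3$ | triangle, not equistable | strongly equistable |

Since 3-colourability is NP-complete [2], membership in each of the first three classes of (1) remains hard when the input is promised to lie in the next class. The next theorem shows that the bound 4 is optimal for $G_2$ and $G_3$ unless P = NP. We do not know whether it is optimal for $G_1$.

**Theorem 2.** Equistable graphs and strongly equistable graphs can be recognized in polynomial time among graphs with $\alpha\le3$. Both problems are coNP-complete for $\alpha\le4$, and in general. Recognizing general partition graphs with $\alpha\le 4$ is NP-complete.

Call a nonempty set $T\subseteq V(G)$ an *obstruction of value* $\gamma$ if $T$ is not a maximal stable set, $\gamma\le1$, and $w(T)=\gamma$ for every weighting $w$. The 14-vertex example of [13] rests on an obstruction of value $1/2$. We show that obstructions can be prescribed by an arbitrary rational linear system.

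**Theorem 3.** Let $\mathcal A\subseteq\mathbb R^n$ be an affine subspace that is given by rational equations and meets $(0,1)^n$. One can construct in polynomial time a triangle graph $G$ with $\alpha(G)\le4$ that has a positive weighting, together with distinct vertices $z_1,z_1',\dots,z_n,z_n'$, such that:

1. the vectors $(w(z_i)+w(z_i'))_{i=1}^n$, over all weightings $w$, are exactly the points of $\mathcal A$;
2. the obstructions of $G$ are exactly the sets $\bigcup_{i\in I}\{z_i,z_i'\}$, where $I\neq\emptyset$ and $\sum_{i\in I}x_i$ is constant on $\mathcal A$ with value at most 1.

For example, taking $\mathcal A=\{\gamma\}$ shows that every rational $\gamma\in(0,1)$ is the value of the unique obstruction of some equistable graph.

**Theorem 4.** Every equistable perfect graph is a general partition graph.

**Theorem 5.** There is a strongly equistable graph on 20 vertices in which substituting the strongly equistable graph $C_4$ for one vertex gives a graph that is not even equistable.

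## 2. Obstructions

The following lemma is the dimension argument of [9].

**Lemma 6.** A graph is equistable if and only if it has a positive weighting and no obstruction of value 1. It is strongly equistable if and only if it has a positive weighting and no obstruction.

*Proof.* Either property implies that a positive weighting exists. In that case the positive weightings form a nonempty relatively open subset of the affine space $W$ of all weightings. So $w(T)$ is constant on the positive weightings if and only if it is constant on $W$. This gives the second statement and necessity in the first.

Suppose there is no obstruction of value 1. For each $T$ that is not a maximal stable set, $\{w\in W:w(T)=1\}$ is then empty or a proper affine subspace of $W$. Finitely many such sets cannot cover a nonempty open subset of $W$. ∎

If $W\ne\emptyset$, then $W$ is a translate of the orthogonal complement of the vectors $\chi_S$, with $S$ maximal stable. Hence $w(T)$ is constant on $W$ if and only if $\chi_T$ is a linear combination of these vectors.

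## 3. Perfect graphs

We use Lovász's replication lemma [8]: replacing the vertices of a perfect graph by cliques preserves perfection. Colouring the replicated graph and extending the colour classes gives the following form of it.

> Let $G$ be perfect and let $c\in\mathbb Z_{\ge0}^{V(G)}$ satisfy $c(K)\le k$ for every clique $K$, where $k$ is an integer. Then there are maximal stable sets $S_1,\dots,S_k$, not necessarily distinct, with $\sum_i\chi_{S_i}\ge c$.

The claim below follows the standard proof that total dual integrality is preserved when inequalities are turned into equations [16, Chapter 22].

*Proof of Theorem 4.* Let $G$ be perfect and equistable, and let $\varphi$ be a positive weighting certifying equistability. Let $m$ be the number of maximal stable sets, and let $d$ be the sum of their indicator vectors. For a clique $K$, the number $d(K)$ counts the maximal stable sets meeting $K$. Thus $d(K)=m$ if $K$ is strong, and $d(K)\le m-1$ otherwise.

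**Claim.** If a nonempty vertex set $Q$ is contained in no strong clique, then there is an integer vector $t\ge\chi_Q$ with $t\cdot w=|Q|-1$ for every weighting $w$.

Put $c=d+\chi_Q$ and $k=m+|Q|-1$. Every clique $K$ either is not strong or misses a vertex of $Q$, so $c(K)\le k$. Take $S_1,\dots,S_k$ as above and set $t=\sum_i\chi_{S_i}-d$. Then $t\ge\chi_Q$ and $t\cdot w=k-m=|Q|-1$. This proves the claim.

If a vertex $v$ lay in no strong clique, the claim would give $0=t\cdot\varphi\ge\varphi(v)>0$. So every vertex lies in a strong clique.

Now suppose that an edge $uv$ lies in no strong clique, and apply the claim to $Q=\{u,v\}$. The indicator vector of a strong clique $K$ is a weighting, so $t(K)=1$. Since $t$ is a nonnegative integer vector and the strong cliques cover all vertices, $t=\chi_T$ for some set $T$. Then $\varphi(T)=1$, although $T$ contains the edge $uv$. This is a contradiction. ∎

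## 4. From linear systems to graphs

A *grid system* $\Sigma$ is a finite system of equations in $w\in\mathbb R^X$ in which every variable $x\in X$ occurs, and each equation has the form
$$
w(P)-w(N)=\delta,\qquad P,N\subseteq X,\quad P\cap N=\emptyset,
$$
where either

- $\delta=0$ and $|P|,|N|\le3$, or
- $\delta=1$, $|P|=3$ and $|N|\le2$.

For each equation, create a grid of new vertices, called *cells*, with 3 rows and $3-\delta$ columns. Attach the variables of $P$ to distinct rows and the variables of $N$ to distinct columns. A *line* is a row or a column, together with its attached variable if it has one. Every line has 3 or 4 elements.

The vertices of the graph $G(\Sigma)$ are the variables and the cells. Two distinct vertices are **nonadjacent** exactly when they lie on a common line.

Comparing the rows and columns of a single grid was used in [1] to exhibit non-equistable graphs. Here the grids interact through shared variables.

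**Lemma 7.** The maximal stable sets of $G(\Sigma)$ are the lines. Moreover, $\alpha(G(\Sigma))\le4$ and $G(\Sigma)$ is a triangle graph.

*Proof.* A stable set contains at most one variable. Its cells lie in one grid and pairwise share a row or column, so they all lie in one row or one column. If it contains both a variable and cells, these cells lie on the unique line of their grid through that variable. So every stable set is contained in a line.

Two lines of the same grid share at most one cell and no variable. Two lines of different grids share at most one variable and no cell. In particular no line contains another, so the lines are the maximal stable sets.

A vertex outside a line $L$ has at most one non-neighbour in $L$, since otherwise a second line would share two vertices with $L$. As $|L|\ge3$, any two vertices outside $L$ have a common neighbour in $L$. ∎

Say that a $0/1$ solution $w$ *supports* a variable $x$ if $w(x)=1$. Say that it *supports* a cell if $w$ vanishes on the variables of the two lines through that cell.

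**Lemma 8.**

1. The restrictions to $X$ of the weightings of $G(\Sigma)$ are exactly the solutions of $\Sigma$. Every solution in $(0,1)^X$ extends to a positive weighting.
2. If $G(\Sigma)$ has a strong clique, then $\Sigma$ has a $0/1$ solution. If two adjacent vertices are supported by the same $0/1$ solution, they lie in a common strong clique.

*Proof.* Fix $w\in\mathbb R^X$ and a grid. For all its lines to have weight 1, its cells must have prescribed row sums $\rho_i$ and column sums $\kappa_j$. Each of these is 1 minus the value of the attached variable, or 1 if there is none. A real matrix with these sums exists if and only if $\sum\rho_i=\sum\kappa_j$. This reads $3-w(P)=3-\delta-w(N)$, which is the equation of the grid. If $w\in(0,1)^X$ is a solution, the entries $\rho_i\kappa_j/\sum_l\rho_l$ are positive and have the required sums. This proves part 1.

The indicator vector of a strong clique is a weighting, so it restricts to a $0/1$ solution. Conversely, let a $0/1$ solution support adjacent vertices $u,v$. Call a line *free* if it contains no variable of value 1. Each grid has equally many free rows and free columns. In each grid, choose cells forming a perfect matching between the free rows and the free columns. We can include those of $u,v$ that are cells, because they lie on free lines and share no line. The chosen cells and the variables of value 1 together meet every line exactly once. They therefore form a strong clique containing $u$ and $v$. ∎

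The key property of the construction is that the grids create no obstructions of their own. A linear form on $\mathbb R^X$ is called *constant* if it is constant on the solutions of $\Sigma$.

**Lemma 9.** Suppose that $\Sigma$ has a solution in $(0,\frac12)^X$, and that no form $w(U)-w(x)$ with $x\in X$ and $U\subseteq X\setminus\{x\}$ is constant with value at most 0. Then $G(\Sigma)$ has a positive weighting. Its obstructions are exactly the nonempty sets $T\subseteq X$ for which $w(T)$ is constant with value at most 1.

*Proof.* Extend the given solution to a positive weighting $\varphi$. By Lemmas 7 and 8, it suffices to show that an obstruction $T$ contains no cell.

Write $\chi_T$ as a linear combination of the indicator vectors of lines. In one grid, let $r_i$ and $c_j$ be the coefficients of the row and column lines. The entry of $\chi_T$ at cell $(i,j)$ is $r_i+c_j$. If the $r_i$ were not all equal and the $c_j$ were not all equal, these sums would take at least three values. Hence the cells of $T$ in this grid form a union of rows or a union of columns, possibly empty.

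The cells of each row or column have total $\varphi$-weight greater than $\frac12$, and $\varphi(T)\le1$. So if $T$ contains a cell, its cells are exactly the cells of one line $L$. If $L\subseteq T$, positivity gives $T=L$, which is not an obstruction. Otherwise $L$ contains a variable $x\notin T$, and every weighting satisfies
$$
w(T\cap X)-w(x)=w(T)-1 .
$$
The right side is a constant at most 0, contrary to the hypothesis. ∎

To keep auxiliary quantities out of obstructions, we represent them as differences. A *signed variable* $f$ is a pair $f^+,f^-\in X$ that enters the equations only through $f=f^+-f^-$. Different signed variables are disjoint pairs, and the remaining members of $X$ are called *plain*. We use two simple observations.

- A homogeneous equation with coefficients $\pm1$ in at most three distinct plain or signed variables is allowed in a grid system. Indeed, each of them contributes at most one element to $P$ and at most one to $N$.
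- If all plain and signed variables of a solution have values in $(0,\frac12)$, then $\Sigma$ has a solution in $(0,\frac12)^X$. Just take each $f^-$ small and positive.

**Lemma 10.** Let $\Sigma$ be solvable. Suppose that its homogeneous system has a solution $\eta$ in which every plain variable is zero and every signed variable is nonzero. Then every constant form with at most one negative coefficient involves only plain variables.

*Proof.* Adding the same number to $f^+$ and $f^-$ preserves solutions. So a constant form has opposite coefficients on $f^+$ and $f^-$. If it has at most one negative coefficient, it therefore involves at most one signed variable. If it involved exactly one, it would be nonzero at $\eta$. But a constant form vanishes on all solutions of the homogeneous system. ∎

## 5. Substitution

Substituting a graph $J$ for a vertex $v$ means replacing $v$ by a copy of $J$ and joining every vertex of that copy to every former neighbour of $v$.

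*Proof of Theorem 5.* Let $\Sigma$ be the grid system
$$
v+t+a-b_1-b_2=0,\qquad v+b_1+b_2-a=1 .
$$
The graph $G=G(\Sigma)$ has $5+9+6=20$ vertices. The vector $(v,t,a,b_1,b_2)=\frac15(2,1,1,2,2)$ is a solution in $(0,\frac12)^5$. The constant forms are
$$
(\lambda+\mu)v+\lambda t+(\lambda-\mu)a+(\mu-\lambda)(b_1+b_2)\qquad(\lambda,\mu\in\mathbb R),
$$
and such a form has value $\mu$.

Suppose all its coefficients are 0 or 1, except that one may be $-1$. Since $b_1$ and $b_2$ have the same coefficient, $\mu-\lambda\in\{0,1\}$.

- If $\mu=\lambda$, then $\lambda$ and $2\lambda$ both lie in $\{0,\pm1\}$, so the form is zero.
- If $\mu=\lambda+1$, then $a$ has coefficient $-1$. So $\lambda$ and $2\lambda+1$ both lie in $\{0,1\}$. Hence $\lambda=0$, and the form has value $1>0$.

By Lemmas 9 and 6, $G$ has no obstruction and is strongly equistable. Every edge of $C_4$ is a strong clique, so $C_4$ is strongly equistable by (1).

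Let $G'$ be obtained by substituting for $v$ a copy of $C_4$ with maximal stable sets $\{p,p'\}$ and $\{q,q'\}$. The maximal stable sets of $G'$ are the lines avoiding $v$, and the lines through $v$ with $v$ replaced by one of these two pairs. So every weighting $w$ of $G'$ gives both pairs the same weight $\omega$, and setting $w(v)=\omega$ yields a weighting of $G$.

Adding the two equations of $\Sigma$ gives $2\omega+w(t)=1$. Thus the non-stable set $\{p,p',q,q',t\}$ has weight 1 under every weighting of $G'$, and $G'$ is not equistable. ∎

## 6. Realizing an arbitrary affine space

*Proof of Theorem 3.* Fix $x^*\in\mathcal A\cap(0,1)^n$. Introduce variables $z_i,z_i'$ for $1\le i\le n$, and two more variables $a,b$. Put $Z=\{z_1,z_1',\dots,z_n,z_n',a\}$.

**Step 1: reduction to additions.** We construct a homogeneous system $\Pi_0$ on a variable set $F\supseteq Z\cup\{b\}$. Its equations have the form $p=q$ or $p+q=r$, with distinct variables. The system $\Pi$, consisting of $\Pi_0$ and the equation $a+b=1$, will satisfy:

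- **(A)** its solution set projects onto $\{(z,z',a):z+z'\in\mathcal A\}\subseteq\mathbb R^Z$;
- **(B)** it has a solution $s\in(0,1)^F$ with $s_f<\frac12$ for all $f\in Z$.

This is the usual encoding of linear equations by additions. Clear denominators in the equations of $\mathcal A$ and discard any equation $0=0$. Replace each equation $\sum_iA_ix_i=d$ by
$$
\sum_iA_i(z_i+z_i')=d(a+b).
$$
Rearrange this as $L=R$, where $L$ and $R$ have nonnegative integer coefficients. It has the positive solution
$$
z_i=z_i'=x_i^*/2,\qquad a=\tfrac13,\qquad b=\tfrac23, \tag{2}
$$
so both $L$ and $R$ are nonzero forms. Let $k\ge0$ be least such that each of these forms has coefficient sum at most $2^k$.

For each $v\in Z\cup\{b\}$, introduce variables equal to $v/2,\dots,v/2^k$. A variable $r$ is halved by two new variables $p,q$ with $p=q$ and $p+q=r$. By binary expansion, each of $L/2^k$ and $R/2^k$ is a sum of distinct variables $v/2^j$ with $0\le j\le k$. Introduce new variables for the successive partial sums of both, and equate the two final sums.

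This defines $\Pi_0$ in polynomial time. Every new variable is a linear function of the variables in $Z\cup\{b\}$, and (A) holds. At the point (2) every new variable lies in $(0,1)$, by the choice of $k$. This gives (B).

**Step 2: the grid system.** Let $\Sigma$ have the plain variables $Z$, and two signed variables $f^{(1)},f^{(2)}$ for each $f\in F$. Its equations are:

- a copy of $\Pi_0$ in the variables $f^{(1)}$, and a copy in the variables $f^{(2)}$;
- $f=f^{(1)}+f^{(2)}$ for each $f\in Z$;
- $a+b^{(1)}+b^{(2)}=1$.

The last equation has $|P|=3$ and $|N|=2$, so $\Sigma$ is a grid system. Put $G=G(\Sigma)$. By Lemma 7, it is a triangle graph with $\alpha(G)\le4$.

A solution of $\Sigma$ gives the solution $(f^{(1)}+f^{(2)})_{f\in F}$ of $\Pi$, with the same values on $Z$. Conversely, a solution $\sigma$ of $\Pi$ gives a solution of $\Sigma$ with the same values on $Z$, by setting $f^{(1)}=f^{(2)}=\sigma_f/2$. So (A) also holds for $\Sigma$, and Lemma 8 gives assertion 1. Taking $\sigma=s$ shows that $\Sigma$ has a solution in $(0,\frac12)^X$.

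Set the plain variables to zero, and put $f^{(1)}=s_f$ and $f^{(2)}=-s_f$. This solves the homogeneous system, so Lemma 10 applies. A constant form with at most one negative coefficient therefore involves only $Z$. By (A), its coefficient on $a$ is zero, and its coefficients on $z_i$ and $z_i'$ are equal. In particular it has no negative coefficient.

Thus the hypotheses of Lemma 9 hold. Moreover, every $T\subseteq X$ with $w(T)$ constant is a union of pairs $\{z_i,z_i'\}$. Lemma 9 now gives a positive weighting and, with assertion 1, gives assertion 2. ∎

## 7. Proof of Theorem 1

We may assume that $H$ has at least two vertices. Let $Y=(V(H)\cup E(H))\times\{1,2,3\}$. The following subsets of $Y$ are called *triples*:
$$
\{(u,1),(u,2),(u,3)\}\quad(u\in V(H)),\qquad
\{(u,c),(v,c),(uv,c)\}\quad(uv\in E(H),\ 1\le c\le3).
$$
An *exact transversal* is a subset of $Y$ meeting every triple exactly once. We need three facts.

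- **(F1)** An exact transversal exists if and only if $H$ is 3-colourable. In that case every element of $Y$ lies in one. Indeed, an exact transversal selects a proper colouring and, for each edge, the colour missing from its ends. The colours can be permuted.
- **(F2)** Some nowhere-zero vector $\theta\in\mathbb R^Y$ sums to zero on every triple. Give the three elements of each vertex the values $1,1,-2$, and those of each edge the values $-2,-2,4$.
- **(F3)** Every element of $Y$ lies in some triple, but not in all triples.

### The graphs $G_2$ and $G_3$

For $\gamma\in\{\frac23,1\}$, let $\mathcal A_\gamma\subseteq\mathbb R^Y$ be the affine hull of the vectors $\gamma\chi_C$, over all triples $C$. Equations for it can be computed in polynomial time. By (F3), the average of these vectors lies in $(0,1)^Y$. Let $G_2$ and $G_3$ be the graphs given by Theorem 3 for $\gamma=\frac23$ and $\gamma=1$, respectively.

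For nonempty $I\subseteq Y$, the form $\sum_{i\in I}x_i$ is constant on $\mathcal A_\gamma$ exactly when $I$ meets all triples in the same number $j$ of elements. Then $j\ge1$, and the value is $j\gamma$. This is at most 1 exactly when $j=1$. So the obstructions correspond to the exact transversals, and they all have value $\gamma$. Lemma 6 and (F1) give the last two rows of the table.

### The graph $G_1$

Consider the following homogeneous system. It has one plain variable $b$ and a signed variable for each element of $Y$. For each triple $C$ and each of the three choices of $z\in C$, write $C=\{x,y,z\}$, introduce a signed variable $h=h_{C,z}$, and impose
$$
x+y-h=0,\qquad h+z-b=0. \tag{3}
$$
Take three disjoint copies $\Sigma_1,\Sigma_2,\Sigma_3$ of this system, with plain variables $b_1,b_2,b_3$. Add two plain variables $d_1,d_2$ and the equation
$$
b_1+b_2+b_3-d_1-d_2=1. \tag{4}
$$
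The result is a grid system $\Sigma$, and we put $G_1=G(\Sigma)$. The copies make the solutions flexible enough to meet local prescriptions, in the spirit of Gottlob's construction in [3].

**$G_1$ is always strongly equistable.** Every real solution of (4) extends to a solution of $\Sigma$: in $\Sigma_k$, give the elements of $Y$ the value $b_k/3$ and each $h$ the value $2b_k/3$. Taking $b_k=\frac25$ and $d_i=\frac1{10}$ shows that $\Sigma$ has a solution in $(0,\frac12)^X$.

Lemma 10 applies: in each copy, use the values $\theta$ from (F2) on $Y$, and $h_{C,z}=-\theta(z)$. So a constant form with at most one negative coefficient involves only the variables of (4). Since every solution of (4) extends, the form is a multiple of the left side of (4). Every nonzero multiple has at least two negative coefficients, so the form is zero. By Lemmas 9 and 6, $G_1$ is strongly equistable.

**If $G_1$ has a strong clique, then $H$ is 3-colourable.** By Lemma 8, $\Sigma$ has a $0/1$ solution. By (4), some $b_k$ equals 1. The signed variables of $\Sigma_k$ take values in $\{-1,0,1\}$, so $h+z=1$ forces $z\in\{0,1\}$. Every element of $Y$ plays the role of $z$ somewhere, and (3) gives $x+y+z=1$ on every triple. We obtain an exact transversal.

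**If $H$ is 3-colourable, then $G_1$ is a general partition graph.** By Lemma 8, it suffices to find, for any two adjacent vertices, a $0/1$ solution supporting both.

We first work in one copy $\Sigma_k$. Write $b=b_k$, and let $V_k$ be the set of its variables and cells. In the first grid of (3), the rows carry $x^+,y^+,h^-$ and the columns carry $x^-,y^-,h^+$. In the second, two rows carry $h^+,z^+$ and the columns carry $h^-,z^-,b$.

Each exact transversal gives values in $\{0,1\}$ to $b$ and the signed variables, satisfying (3) with $b=1$. Let $\mathcal C$ be the set of these vectors. By (F1), for each pair of equations (3), each of the patterns
$$
(x,y,z,h)=(1,0,0,1),\quad(0,1,0,1),\quad(0,0,1,0) \tag{5}
$$
occurs in a member of $\mathcal C$.

The zero vector, the members of $\mathcal C$, and the differences of two members of $\mathcal C$ all *lift* to $0/1$ solutions of $\Sigma_k$. To lift, represent the values $f=1,-1,0$ by $(f^+,f^-)=(1,0),(0,1),(0,0)$, respectively. A value $f=0$ may instead be represented by $(1,1)$. Lifting zero and a member of $\mathcal C$ gives:

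**(a)** $\Sigma_k$ has $0/1$ solutions with either value of $b$. Every vertex of $V_k\setminus\{b\}$ is supported by one with $b=0$.

Next we prove:

**(b)** Any two adjacent vertices $u,v\in V_k$ are supported by a common $0/1$ solution of $\Sigma_k$.

Up to exchanging $u$ and $v$, there are three cases.

*Case 1: $u=b$.* We lift a member of $\mathcal C$, chosen using (5).

- If $v\in\{f^+,f^-\}$, choose a member with $f=0$ and represent $f$ by $(1,1)$.
- If $v$ is a cell of a grid for $x+y-h=0$, choose a member with $x=y=h=0$.
- If $v$ is a cell of a grid for $h+z-b=0$, it is not in the column of $b$, since it is adjacent to $b$. Its column carries $h^-$ or $z^-$, and both vanish in the lift. If its row carries $h^+$ or $z^+$, choose a member with $h=0$ or $z=0$, respectively. Otherwise choose any member.

*Case 2: $\{u,\bar u\}=\{f^+,f^-\}$ for some $f$, and $v$ is a cell on a line through $\bar u$.* We lift a difference of two members of $\mathcal C$.

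- Suppose $v$ is a cell of a grid for $x+y-h=0$. Since $v$ is adjacent to $u$, its other line carries $g^+$ or $g^-$ for some $g\in\{x,y,h\}\setminus\{f\}$. By (5), differences realize $(x,y,h)=\pm(1,-1,0)$, $\pm(1,0,1)$ and $\pm(0,1,1)$. Choose one with $g=0$ and with the sign of $f$ that gives $u=1$ and $\bar u=0$.
- Suppose $v$ is a cell of a grid for $h+z-b=0$. Choose a difference with $(h,z,b)=\pm(1,-1,0)$ whose lift has $u=1$. Exactly one other variable $u'$ of this grid has value 1. Its line is parallel to, and distinct from, the line of $\bar u$. So $v$ lies on the line of neither $u$ nor $u'$, and is supported.

*Case 3: neither previous case applies, in either order.* Lift zero, representing $f$ by $(1,1)$ exactly when $\{f^+,f^-\}$ contains $u$ or $v$. If one of $u,v$ is a cell, it lies on no line through a variable of value 1, by adjacency and the exclusion of Case 2. So both vertices are supported. This proves (b).

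Now let $u,v$ be any adjacent vertices of $G_1$. If they lie in the same $V_k$, apply (b). Choose a $0/1$ solution of (4) with the resulting value of $b_k$, and extend it to the other copies by (a).

Otherwise, let each of $u,v$ impose a requirement on a solution of (4):

- a variable of (4) requires itself to be 1;
- a cell of the grid of (4) requires the variables $b_i$ and $d_j$ on its two lines to be 0;
- a vertex of $V_k\setminus\{b_k\}$ requires $b_k=0$.

No variable is required to be both 0 and 1, because $u,v$ are adjacent and do not lie in the same $V_k$. The requirements can be met as follows.

- If both vertices require a 1, set all five variables to 1.
- If neither does, some $b_i$ is not required to be 0. Set it to 1 and the other four variables to 0.
- If exactly one does, set exactly one $b_i$ and exactly one $d_j$ to 0, including the required zeros and avoiding the required 1. Set the other three variables to 1.

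In each case (4) holds. Each $V_k$ contains at most one of $u,v$, so (a) extends this to a $0/1$ solution of $\Sigma$ supporting both. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

The hardness statements follow from Theorem 1.

**Membership in NP.** If $\alpha(G)\le4$, the maximal stable sets can be listed in polynomial time. One strong clique for each edge is then a checkable certificate that $G$ is a general partition graph.

**Membership in coNP.** For any $n$-vertex graph, the system defining its weightings is equivalent to a subsystem of at most $n+1$ equations. By Lemma 6, a non-equistable graph therefore has at most $n+1$ maximal stable sets whose equations either

- have no positive solution, or
- imply $w(T)=1$ for a specified nonempty set $T$ that is not a maximal stable set.

Any such data prove non-equistability, and can be checked in polynomial time by linear programming. For strong equistability, replace the value 1 in the second alternative by any constant at most 1.

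**Stability number at most 3.** We show that an equistable graph $G$ with $\alpha(G)\le3$ has a weighting with all entries at least $\frac13$. Let $\varphi$ certify equistability. Call a maximal stable set of size two a *pair*. Let $A$ be the set of vertices lying in stable sets of size three. Let $B$ be the set of vertices forming a pair with a vertex of $A$.

First, $A\cap B=\emptyset$. Otherwise there are a pair $\{u,v\}$ and stable sets $\{u,u_1,u_2\}$ and $\{v,v_1,v_2\}$ of size three. These two sets are disjoint, since $\{u,v\}$ is maximal. Hence $\varphi(\{u_1,u_2,v_1,v_2\})=1$, which gives a stable set of size four.

Second, if $\{u,v\}$ is a pair and $u\in B$, then $v\in A$. Take a pair $\{u,v'\}$ and a stable set $\{v',x,y\}$ of size three. Then $\varphi(v)=\varphi(v')$. So either $v\in\{x,y\}$, or $\{v,x,y\}$ is a three-element set of weight 1. In both cases $v\in A$.

Give weight $\frac13$ to the vertices of $A$, weight $\frac23$ to those of $B$, weight 1 to the vertices adjacent to all others, and weight $\frac12$ to the rest. By the two observations, this is a weighting.

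The algorithm lists the maximal stable sets and tests by linear programming for a weighting with all entries at least $\frac13$. If there is none, $G$ is neither equistable nor strongly equistable. If there is one, every obstruction has at most three vertices. All obstructions and their values can then be found by Gaussian elimination, and Lemma 6 decides both properties. ∎
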